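\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Infinitely many condensates induced by coupled transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two subcritical reservoirs can drive a chain that conserves mass and energy above its
condensation line. When energy peaks are free to diffuse the average profiles are known exactly,
but averages do not tell how the excess energy is stored. We prove that for large size $N$ the
steady state consists of a background in local equilibrium and of single sites with energies of
order $N$. Up to an explicit threshold there are no such sites. Above it they are, with
probability one, infinitely many, and they are dense in an explicit interval where the
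background has infinite temperature. At equilibrium, instead, the condensate is unique. An exact
sum rule fixes the mean condensed energy within a factor $(5/3)^{3/2}$ and shows that it
vanishes at the threshold with exponent $3/2$.
\end{abstract}
\maketitle

\section{Introduction}

In many lattice systems the homogeneous phase can hold only a limited density of a conserved
quantity, and any surplus condenses in real space~\cite{EH}. A simple example is the C2C
model~\cite{IPP14}, a stochastic relative of the Discrete Nonlinear Schr\"odinger (DNLS)
equation~\cite{RCKG}, in which the local energy is the square of the local mass. Its equilibrium
is well understood: above a critical line the surplus energy sits on exactly one
site~\cite{Chat,SEM,GILM}.

Open systems are less understood. In the zero-range process, which has one conservation law,
condensation requires an overcritical boundary~\cite{LMS}. Gotti, Iubini and Politi~\cite{GIP}
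found numerically that the C2C chain can condense in the bulk even if both reservoirs are
subcritical. They observed a steady state when peaks can diffuse (unpinned dynamics) and
unlimited growth when they cannot (pinned dynamics). The pinned case was later studied with
linear response theory and simulations~\cite{IPP23,GIPP}. For the unpinned case the closest work
to ours is by Giusfredi, Iubini and Politi~\cite{GIP24}. They obtained the exact average profiles
and currents for a class of models, and examined the birth, growth and death of peaks through
simulations and analytical considerations.

An overcritical \emph{average} profile does not prove that there is a condensate. The surplus
might be shared among many peaks of energy $o(N)$, as happens during coarsening~\cite{IPP14}, or
it might come from rare configurations. Nor does a subcritical average profile exclude
condensates. To our knowledge none of these possibilities has been ruled out by a proof.

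Here we settle these questions for the unpinned chain, with no closure approximation and no
assumption of local equilibrium. Section~\ref{s:model} defines the model.
Section~\ref{s:res} presents the structure of the steady state, the threshold and the critical
exponent. Sections~\ref{s:disc} and~\ref{s:persp} discuss the mechanism and what remains open.
The longer proofs are in the Appendices.

\section{The model and its equilibrium properties}\label{s:model}

Site $n=1,\dots,N$ has position $x_n=n/N$, mass $c_n\ge0$ and energy $e_n=c_n^2$. The total
energy is $H=\sum_ne_n$. We write $\nu(f)$ for the integral of a function $f$ against a measure
$\nu$.

In grand canonical equilibrium the masses are independent, with law
$\nu(dc)\propto\exp[-\beta(c^2-\mu c)]\,dc$. We call these \emph{Gibbs laws}, and include
the exponential laws ($\beta=0$) and the point masses at $c>0$ ($\beta=\infty$). A Gibbs law of
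mean $a$ satisfies
\be\label{gibbs}
\nu(c^2)\le2a^2,\qquad \nu(c^4)\le24a^4,\qquad \nu(\exp(-c))\le\frac1{1+a},
\ee
with equality only for $\beta=0$. Indeed, the exponential density of mean $a$ must cross that of
$\nu$ at least twice, and the logarithm of their ratio is a convex parabola. Their difference
thus has signs $+,-,+$, so the exponential gives a larger mean to every strictly convex function.
Point masses are covered by Jensen's inequality. The first bound in Eq.~(\ref{gibbs}) is the
critical line.

The dynamics consists of $N$ moves, each performed at unit rate. For $2\le k\le N-1$, move $k$
acts on the triplet $T_k=\{k-1,k,k+1\}$. The mass $M_k$ and energy $E_k$ of the triplet define a
circle, and the new masses are drawn uniformly from the whole part of this circle where they are
nonnegative. (If this part reduces to three points, they are equally likely.) This is the unpinned
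rule of Ref.~\cite{GIP}. Moves $1$ and $N$ redraw $c_1$ and $c_N$ from Gibbs laws $\nu_L$ and
$\nu_R$ with $0\le\beta<\infty$, whose mean masses and energies are $a_{L,R}$ and $h_{L,R}$.
These are the ``finite efficiency'' reservoirs of Ref.~\cite{GIP24}, which replace the Metropolis
step of Ref.~\cite{GIP} by direct sampling. If $Q_k$ is the average over the outcome of move $k$,
the generator is $L=\sum_k(Q_k-1)$.

There is a unique steady state (App.~\ref{a:ss}), and $\av{\cdot}$ denotes averages. As found
in Ref.~\cite{GIP24}, $\av{c_n}$ and $\av{e_n}$ approach the linear profiles
\be
a(x)=(1-x)a_L+xa_R,\qquad h(x)=(1-x)h_L+xh_R .
\ee
Let $h_c(x)=2a(x)^2$ be the local critical energy, and define
\be
d=|a_R-a_L|,\qquad s_{L,R}=\sqrt{a_{L,R}^2-h_{L,R}/2},\qquad d_c=s_L+s_R .
\ee
Then
\be\label{Delta}
\Delta(x)\equiv h(x)-h_c(x)=2\left[d^2x(1-x)-s_L^2(1-x)-s_R^2x\right].
\ee
Since the infimum of $s_L^2/x+s_R^2/(1-x)$ is $d_c^2$, the average profile crosses the critical
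line if and only if $d>d_c$. It is then overcritical in a window of width
\be\label{width}
w=d^{-2}\sqrt{(d^2-d_c^2)\left[d^2-(s_L-s_R)^2\right]} .
\ee

\section{Localization in the steady state}\label{s:res}

\subsection{Background and condensates}

We describe a single configuration, drawn from the steady state, by the random measures
\be
\Pi_N=\frac1N\sum_ne_n\,\delta_{x_n},\qquad \Lambda_N=\frac1N\sum_n\delta_{(x_n,c_n)} .
\ee
The first records where the energy is. The second records the masses of typical sites and is
blind to peaks. Since $\av{H}=O(N)$, every sequence of sizes has a subsequence along which
$(\Pi_N,\Lambda_N)$ converges in distribution, for the weak topology. We call any such limit
$(\Pi,\Lambda)$ a \emph{limit state}. Our results hold for all limit states.

\begin{theorem}\label{t1}
In every limit state the following holds with probability one.

(i) $\Lambda=dx\,\rho_x(dc)$, where $\rho_x$ is a (possibly random) Gibbs law of mean $a(x)$. It
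depends continuously on $x$, with $\rho_0=\nu_L$ and $\rho_1=\nu_R$. The background energy
$r(x)=\rho_x(c^2)$ is continuous and $r\le h_c$.

(ii) All the remaining energy is in atoms:
\be\label{decomp}
\Pi=r(x)\,dx+\sigma,\qquad \sigma=\sum_\alpha m_\alpha\delta_{y_\alpha}.
\ee
At each atom the background is critical, $r(y_\alpha)=h_c(y_\alpha)$.

(iii) Each atom is a single lattice site. Jointly with $\Pi_N\to\Pi$, the measure
$N^{-2}\sum_ne_n^2\delta_{x_n}$ converges to $\sum_\alpha m_\alpha^2\delta_{y_\alpha}$, and each
pair $(y_\alpha,m_\alpha)$ is a limit of pairs $(x_n,e_n/N)$.
\end{theorem}

The proof is in Apps.~\ref{a:bg}--\ref{a:atoms}. We call the atoms \emph{condensates}. By (ii)
and (iii), peaks of intermediate height $1\ll e_n\ll N$ carry a vanishing fraction of the energy.

\subsection{Threshold and number of condensates}

The usual order parameter is the participation ratio $Y_2=\av{\sum_ne_n^2}/\av{H}^2$.

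\begin{theorem}\label{t2}
(a) If $d\le d_c$, then $\Pi_N\to h(x)dx$ and $\max_ne_n/N\to0$ in probability, and $Y_2\to0$.

(b) If $d>d_c$, define the core $J=[\,s_L/d,\;1-s_R/d\,]$. In every limit state, with probability
one, $\rho_x$ is exponential for all $x\in J$ and the condensates are dense in $J$. In particular
$\liminf_NY_2>0$, and for every nonempty open interval $I\subset J$ and every integer $p$,
\be\label{many}
\lim_{\lambda\to0}\,\liminf_{N\to\infty}\,
{\rm Prob}\left[\,e_n\ge\lambda N\text{ on at least $p$ sites with }x_n\in I\,\right]=1 .
\ee
\end{theorem}

For example, the boundary densities quoted in Ref.~\cite{GIP}, $(a_L,h_L)=(0.48,0.28)$ and
$(a_R,h_R)=(2.69,9.22)$, give $d=2.21$, $d_c\simeq1.92$ and $J\simeq[0.14,0.27]$.

The proof uses two facts established in App.~\ref{a:core}. The first expresses stationarity. For
smooth $f$ with compact support in $(0,1)$ and smooth $\Phi$ with bounded derivatives,
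\be\label{ito}
\av{\Phi'(\Pi(f))\,\Pi(f'')+\Phi''(\Pi(f))\sum_\alpha m_\alpha^2f'(y_\alpha)^2}=0 .
\ee
The second is a comparison principle. For every affine function $\ell$ on $[0,1]$,
\be\label{comp}
\ell\le h_c,\quad\ell(0)\le h_L,\quad\ell(1)\le h_R
\quad\Longrightarrow\quad r\ge\ell\ \text{ with probability one.}
\ee

If $d\le d_c$ we may take $\ell=h$. Since $\av{\Pi}=h\,dx$, the bound $r\ge h$ forces $r=h$ and
$\sigma=0$. Part (a) follows from Theorem~\ref{t1}(iii).

If $d>d_c$ we take the tangent to $h_c$ at $x_0$, namely $\ell(x)=h_c(x)-2d^2(x-x_0)^2$. It is
admissible precisely when $x_0\in J$. Hence $r=h_c$ on $J$, and $\rho_x$ is exponential there.

Now let $f$ be the fourth power of a smooth bump supported in $I$. Then $f'^2\le Cf$, and $f''=0$
wherever $f=0$. Put $S=\sigma(f)\ge0$. Since $r=h_c$ on $I$, $\Pi(f)-S$ is a constant and
$\Pi(f'')=4d^2\int f+\sigma(f'')$. Choosing $\Phi'=\exp(-S/\lambda)$ for $S\ge0$ in
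Eq.~(\ref{ito}) gives
\be\label{dense}
\av{\exp(-S/\lambda)\Big[4d^2\!\int\! f+\sigma(f'')\Big]}
\le C\av{\Pi(1)\,\frac S\lambda\,\exp(-S/\lambda)} .
\ee
Let $\lambda\to0$. By dominated convergence the right side vanishes. The left side tends to
$4d^2\,{\rm Prob}[S=0]\int f$, because $S=0$ implies $\sigma(f'')=0$. So $I$ contains a
condensate with probability one. Applying this to all intervals with rational endpoints proves
density. The statements on $Y_2$ and Eq.~(\ref{many}) follow from Theorem~\ref{t1}(iii), since a
sequence of sizes violating them would have a subsequence converging to a limit state.

\subsection{Sum rule and critical exponent}

Let $U_k=e_{k-1}e_k+e_ke_{k+1}+e_{k-1}e_{k+1}$, and let $\mathcal C=\av{\sum_\alpha m_\alpha}$ be
the mean condensed energy per site.

\begin{theorem}\label{t3}
For all reservoirs,
\be\label{sumrule}
\lim_{N\to\infty}\Big[\frac1{3N}\sum_{k=2}^{N-1}\av{Q_kU_k}+\frac1{N^2}\sum_n\av{e_n^2}\Big]
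=\int_0^1h^2\,dx .
\ee
If $d>d_c$, every limit state satisfies
\be\label{bounds}
\frac{d^2w^3}3\le\mathcal C\le\Big(\frac53\Big)^{3/2}\frac{d^2w^3}3,
\qquad 0<\av{\sum_\alpha m_\alpha^2}\le\frac2{15}d^4w^5 .
\ee
In particular, at fixed $s_L,s_R>0$, $\mathcal C$ is of order $(d-d_c)^{3/2}$ as $d\to d_c^+$.
\end{theorem}

Equation~(\ref{sumrule}) is proved in App.~\ref{a:sum}. To deduce Eq.~(\ref{bounds}), let
$u=h-\av{r}$ be the density of $\av{\sigma}$, so that $\mathcal C=\int u$. From $u\ge0$ and
$r\le h_c$ we get $u\ge\Delta_+\equiv\max(\Delta,0)$. The lower bound on $\mathcal C$ is
$\int\Delta_+$.

By Eq.~(\ref{Ulow}) below, the first term of Eq.~(\ref{sumrule}) is asymptotically at least
$\int(\av{r^2}+2h_cu)$. Using $\av{r^2}\ge(h-u)^2$ we find
\be\label{ineq}
\av{\sum_\alpha m_\alpha^2}\le\int_0^1(2u\Delta-u^2)\,dx .
\ee
The right side is at most $\int\Delta_+^2=2d^4w^5/15$. It is also nonnegative, so for $\lambda>0$
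\be
2\lambda\,\mathcal C\le\int_0^1\left[2u(\Delta+\lambda)-u^2\right]dx
\le\int_{\mathbb R}(\Delta+\lambda)_+^2\,dx
=\frac2{15}d^4\Big(w^2+\frac{2\lambda}{d^2}\Big)^{5/2}.
\ee
The choice $\lambda=d^2w^2/3$ gives the upper bound on $\mathcal C$. The exponent follows from
Eq.~(\ref{width}).

\section{Discussion}\label{s:disc}

The role of the two conservation laws is visible in Eq.~(\ref{dense}). Mass transport makes
$a(x)$ linear, so the capacity $h_c$ of the background is convex, with $h_c''=4d^2$. Diffusion
then brings energy to every point of the core, where the background is already full. An interval
without condensates could not absorb this supply. This is why one condensate suffices at
equilibrium, while no finite number suffices here. The highest peak, whose growth and decay were
followed in Ref.~\cite{GIP}, is only the first of an infinite sequence of peaks of order $N$.

The reason why the surplus cannot stay in small peaks is different. Two large neighbors tend to
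produce a third large site in their triplet. Large sites are too scarce for this to be balanced,
so small peaks are seldom adjacent. An exact identity, Eq.~(\ref{tanaka}), extends this depletion
to all distances much smaller than $N$. A fine dust of peaks is therefore impossible.

Above threshold the energy profile is not self-averaging. The measure $\Pi$ has atoms with
probability one, whereas its mean $h\,dx$ has none. The straight profiles of
Refs.~\cite{GIP,GIP24} thus describe the mass of a typical configuration, but only the average
of its energy.

Two features of our results were anticipated for pinned dynamics in Ref.~\cite{GIPP}. It was
argued there that a tall peak acts as an infinite-temperature thermostat, because its neighbors
exchange mass with no energy constraint. We use this idea in App.~\ref{a:bg}. The same work
predicts a central critical region, joined tangentially by two outer branches.
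Equation~(\ref{comp}) proves a counterpart for unpinned dynamics, in which the outer tangents are
lower bounds on the background.

Our treatment of the background adapts the entropy method~\cite{GPV,ELS}. The splitting of a limit
into a regular and a singular part was used for condensing zero-range processes in
Ref.~\cite{LS}. The main new steps are the sum rule, the proof that the singular part consists of
single sites, and the proof that these sites are dense.

\section{Perspectives}\label{s:persp}

We have not shown that the limit state is unique, and outside the core we have only bounded the
background. We conjecture that the condensates move as coalescing Brownian particles fed by the
background. A coalescing limit has been proved for the inclusion process on a ring~\cite{KL}. The
analogy with aggregation under injection~\cite{Tak} suggests that the number of condensates with
$m_\alpha>m$ grows as $m^{-1/3}$ for small $m$.

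For critical reservoirs ($s_L=s_R=0$) the core is the whole chain, and Theorem~\ref{t2} gives
exactly $\mathcal C=d^2/3$. The only term dropped in Eq.~(\ref{ineq}) is then due to pairs of
large peaks in the same triplet. We expect it to vanish, which would give
$\av{\sum m_\alpha^2}=2d^4/15$, but we have proved only the upper bound.

Our proofs use the permutation symmetry of the move and the direct sampling at the boundaries.
They do not cover Metropolis reservoirs, pinned dynamics or the DNLS equation.

\appendix

\section{The steady state at finite size}\label{a:ss}

Throughout, $C$ denotes constants independent of $N$.

\subsection{Existence, uniqueness and moments}

Consider a walker that, at unit rate for each triplet containing it, jumps to a uniformly chosen
site of that triplet, and is killed at unit rate at sites $1$ and $N$. Its generator $\mathcal A$
is symmetric, and in the bulk $(\mathcal Af)_n=(f_{n-2}+2f_{n-1}-6f_n+2f_{n+1}+f_{n+2})/3$. The
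permutation symmetry of the move gives~\cite{GIP24}
\be\label{lin}
Lc_n=(\mathcal Ac)_n+a_L\delta_{n1}+a_R\delta_{nN},\qquad
Le_n=(\mathcal Ae)_n+h_L\delta_{n1}+h_R\delta_{nN}.
\ee
Mean energies thus stay bounded in time. Since each $Q_k$ preserves bounded continuous functions,
time-averaged laws have stationary limit points.

The set where all masses are positive is absorbing. It is also accessible: one can make $c_1$ and
$c_2$ positive with moves $1$ and $2$, and then apply moves $2,\dots,N-1$ in order. So it carries
every stationary law. A bulk move is a rotation around $(1,1,1)$, and the angles $\pm2\pi/3$ give
cyclic permutations. Any positive target configuration can be built by injecting its $N$ values at
site $1$ and carrying them into place by such permutations. For nearby angles the outcome is still
an invertible affine function of the injected values, so its law dominates a positive density near
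the target. The process is therefore irreducible with respect to Lebesgue measure, and the
stationary law $P$ is unique.

We need three estimates, for any integer $p\ge1$ and real numbers $f_n$:
\begin{align}
&\av{H^p}\le C_pN^p,\label{mom}\\
&\av{c_n}=a(x_n)+O(1/N),\qquad\av{e_n}=h(x_n)+O(1/N),\label{mean}\\
&{\rm Var}\Big(\sum_nf_nc_n\Big)\le C\sum_nf_n^2 .\label{var}
\end{align}

For Eq.~(\ref{mom}), start from the empty chain and label the energy by its injection time
$t_1<t_2<\dots$. In a bulk move, pool each label and share it in proportion to the new energies.
Each proportion has conditional mean $1/3$, so the mean of each label evolves with $\mathcal A$.
If $\xi_j(t)$ is what remains of injection $j$, then
\[
H(t)^p\le p\sum_j\xi_j(t)\Big[\sum_{i\le j}\xi_i(t)\Big]^{p-1}\le p\sum_j\xi_j(t)H(t_j)^{p-1}.
\]
The mean lifetimes of the walker solve $\mathcal A\tau=-1$, and summing over sites gives
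$\tau_1+\tau_N=N$. Hence $\sup_t\av{H(t)^p}\le C_pN\sup_t\av{1+H(t)^{p-1}}$. Induction and Fatou's
lemma give Eq.~(\ref{mom}).

By Eq.~(\ref{lin}), the means interpolate between the reservoir values, with weight equal to the
probability that the walker is killed at the right end. Its position is a martingale on
$3\le n\le N-2$. At each visit to the two outer sites of either end it is killed with probability
bounded below. The weight is thus $x_n+O(1/N)$, which is Eq.~(\ref{mean}).

For Eq.~(\ref{var}), let $f(t)=\exp(t\mathcal A)f$ and $X_t=\sum_nf_n(t)(c_n-\av{c_n})$. By
stationarity, $-d\av{X_t^2}/dt=-2\av{X_tLX_t}$ equals the sum over moves of the mean square jump
of $X_t$. Mass conservation and Eq.~(\ref{mean}) bound this sum by $-Cf(t)\cdot\mathcal Af(t)$.
Integration over $t\ge0$ gives the claim.

\subsection{Entropy production}

Let $\mathcal D$ denote relative entropy, and let $\mathcal S(g)=\int g\ln g$ for a probability
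density $g$. A bulk move is a conditional expectation for Lebesgue measure, so
$\mathcal S(g)-\mathcal S(gQ_k)=\mathcal D(g|gQ_k)$. For $k=1$ the right side has the additional
term $\int g\ln\nu_L(c_1)-\nu_L(\ln\nu_L)$, and similarly for $k=N$.

Iterate $g\mapsto N^{-1}\sum_kgQ_k$, starting from a product of exponentials. The functional
$\mathcal S$ is convex, and it stays bounded below because the mean energy is bounded. Hence the
long-time average of $\sum_k[\mathcal S(g)-\mathcal S(gQ_k)]$ is at most zero. Since
$\ln\nu_{L,R}$ are polynomials of degree at most two, the additional terms converge to values
$O(1/N)$, by Eqs.~(\ref{lin}) and~(\ref{mean}). Joint convexity and lower semicontinuity of
$\mathcal D$ give
\be
\sum_{k=1}^N\mathcal D(P|PQ_k)\le C/N .
\ee
The Hellinger distance, $\mathcal H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$, obeys
$\mathcal H^2\le\mathcal D$ and $|P(F)-P'(F)|^2\le2\mathcal H^2[P(F^2)+P'(F^2)]$. Therefore, for
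any observables $F_k$,
\be\label{E1}
\Big|\sum_k\av{F_k-Q_kF_k}\Big|\le\frac C{\sqrt N}\Big[\sum_k\av{F_k^2+Q_k(F_k^2)}\Big]^{1/2}.
\ee
The law $PQ_k$ is invariant under exchanges inside $T_k$. Such an exchange therefore moves $P$ by
a distance at most $2\mathcal H(P,PQ_k)$. If $A_j$ is odd under the exchange of $c_j$ and
$c_{j+1}$, it follows that
\be\label{E2}
\Big|\sum_j\av{A_j}\Big|\le\frac C{\sqrt N}\Big[\sum_j\av{A_j^2}\Big]^{1/2}.
\ee
Finally, let the odd functions $A_j$ be uniformly bounded, and let $\delta G_j$ be the change of
$G_j$ under the same exchange. Applying Eq.~(\ref{E2}) to $(G_j+\delta G_j/2)A_j$ gives
\be\label{E3}
\Big|\sum_j\av{G_jA_j}\Big|\le\frac C{\sqrt N}\Big[\sum_j\av{G_j^2}\Big]^{1/2}
+C\sum_j\av{(\delta G_j)^2}^{1/2}.
\ee

\section{Local equilibrium of the background}\label{a:bg}

Fix a limit state. By Skorokhod's representation we may assume almost sure convergence. By
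Eq.~(\ref{mom}), limits and averages commute for quantities bounded by a power of $1+H/N$, and we
use this without further mention. We write $\Lambda=dx\,\rho_x$. Equations~(\ref{mean})
and~(\ref{var}) give $\av{\Pi}=h\,dx$ and $\rho_x(c)=a(x)$ for almost every $x$. No mass is lost
in the limit, because second moments are bounded.

For $K>0$ we split the energy as
\be
e_n=V_n+W_n,\qquad V_n=\min(e_n,K).
\ee
Put $r_K(x)=\rho_x(\min(c^2,K))$. Then $N^{-1}\sum_nW_n\delta_{x_n}\to\Pi^K\equiv\Pi-r_Kdx$. As
$K\to\infty$, $\Pi^K$ decreases to $\sigma\equiv\Pi-r\,dx\ge0$. Almost surely $\Pi$ gives no
weight to the points $0$ and $1$.

Below, $\theta$ is a smooth even probability density, supported in $[-1,1]$ and positive inside,
and $\theta_\ep(x)=\theta(x/\ep)/\ep$. The functions $\varphi$ and $b$ are smooth with values in
$[0,1]$. The first has compact support in $(0,1)$. The second equals $1$ on $[-1,1]$ and $0$
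outside $[-2,2]$. We use the weight $\chi=\varphi$, or else the cutoff weight
\be\label{chi}
\chi(x)=\varphi(x)\,b\big(2\Pi_N(b_x)/\eta\big),\qquad b_x(y)=b\big((y-x)/\delta\big),
\ee
with $\eta>0$ and $2\delta$ smaller than the distance of ${\rm supp}\,\varphi$ from the ends. In
limits, $\Pi$ replaces $\Pi_N$. If the cutoff weight is nonzero at $x$, the sites with
$|x_n-x|\le\delta$ have total energy at most $\eta N$. Moves and exchanges among these sites leave
$\chi(x)$ unchanged. We write $\chi_n=\chi(x_n)$.

\subsection{Continuity}

Let $f$ be bounded and continuous, and put $z_j=f(c_j)$. Extend this by $z_j=\nu_L(f)$ for $j\le0$
and $z_j=\nu_R(f)$ for $j>N$. Define
\[
D(x)=\sum_{j=0}^N\theta_\ep(x-x_j)(z_{j+1}-z_j),\qquad G_j=\int\theta_\ep(x-x_j)D(x)\,dx .
\]
Then $\mathcal I\equiv\int D^2=\sum_jG_j(z_{j+1}-z_j)$, and $\sum_jG_j^2\le2N\mathcal I$ for large
$N$. At fixed $\ep$, an exchange changes $G_j$ by $O(N^{-2})$ and a reservoir move changes it by
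$O(N^{-1})$. We use Eq.~(\ref{E3}) for $0<j<N$ and Eq.~(\ref{E1}) for $j=0,N$. This gives
$\av{\mathcal I}\le C\av{\mathcal I}^{1/2}+o(1)$, with $C$ independent of $\ep$.

As $N\to\infty$, $D\to(\theta_\ep*z)'$, where $z(x)=\rho_x(f)$ is extended by the reservoir values
outside $[0,1]$. Letting $\ep\to0$, Fatou's lemma gives
\be\label{H1}
\av{\int_{\mathbb R}z'(x)^2dx}\le C .
\ee
Apply this to a countable dense family of continuous $f$ vanishing at infinity. Since the means of
$\rho_x$ are bounded, $\rho_x$ has a weakly continuous version, with $\rho_0=\nu_L$ and
$\rho_1=\nu_R$.

\subsection{Factorization}

For every bounded continuous $\Psi$ we claim that
\be\label{fact}
\lim_N\frac1N\sum_n\av{\chi_nW_n\Psi(c_{n+1},\dots,c_{n+p})}
=\av{\int\chi(x)\,\rho_x^{\otimes p}(\Psi)\,\Pi^K(dx)} .
\ee
The same proof works with $W_n$ and $\Pi^K$ replaced by $1$ and $dx$, and for sites to the left of
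$n$.

Both sides are finite positive measures acting on $\Psi$, so it is enough to treat products
$\prod_if_i(c_{n+i})$. Replace the last factor by its average, with smooth weights, over the
$\ep N$ sites following $n+p$. Here $\ep$ is small, and $\ep<\delta/2$. The difference is a sum of
gradients $A_j=f_p(c_j)-f_p(c_{j+1})$ with $0\le j-n-p\le\ep N$ and coefficients in $[0,1]$. The
total error is thus $\sum_j\av{G_jA_j}$, where
\[
|G_j|\le\frac CN\sum_{0\le j-n-p\le\ep N}W_n,\qquad\sum_jG_j^2\le C\ep N(H/N)^2 .
\]
The exchange at $j$ affects neither $\chi_n$ nor the sites before $n+p$. By Eq.~(\ref{E3}) the
error is $O(\sqrt\ep)$.

Repeat this for $f_{p-1},\dots,f_1$. An exchange changes the averages already introduced by
$O(N^{-2})$ at fixed $\ep$, so the last term of Eq.~(\ref{E3}) is $O(1/N)$. As $N\to\infty$ each
average converges uniformly to a local average of $\rho_x(f_i)$. Letting $\ep\to0$ and using
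continuity proves Eq.~(\ref{fact}).

\subsection{Gibbs form}

Let $\psi$ be a bounded continuous function of a triplet, and let $\Psi=\psi-Q\psi$, where $Q$ is
the bulk move. Consider the product of two copies of $\Psi$ on consecutive disjoint triplets. By
Eq.~(\ref{E1}) its spatial average has vanishing mean. Equation~(\ref{fact}), with weight $1$, then
gives $\av{\int\varphi\,[\rho_x^{\otimes3}(\Psi)]^2dx}=0$. So $\rho_x^{\otimes3}$ is invariant
under the move.

Let $\rho$ be any law with this property and with positive mean. It has no atom at zero, because
a move almost never produces exactly one zero mass. Invariance implies that $\rho^{\otimes3}$
annihilates the angular derivative
\[
\left[(c_2-c_3)\partial_1+(c_3-c_1)\partial_2+(c_1-c_2)\partial_3\right]f_1(c_1)f_2(c_2)f_3(c_3)
\]
for smooth $f_i$ with compact support in $(0,\infty)$. If $\rho$ is not a point mass, choose
$f_2,f_3$ such that $\rho^{\otimes2}((c_2-c_3)f_2f_3)\ne0$. Varying $f_1$ shows that
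$\rho'=(k_0+k_1c)\rho$ as distributions, for some constants $k_0,k_1$. Hence $\rho$ is a Gibbs law.

The fourth-moment bound in Eq.~(\ref{gibbs}) makes the first two moments of $\rho_x$ continuous in
$x$. This proves Theorem~\ref{t1}(i).

\subsection{The background at a peak}

Let $\psi(y,z)=[yz-(y+z)^2/6]\,b((y+z)/R)$, which has zero mean on each segment $y+z={\rm const}$,
$y,z\ge0$. Put $F_k=W_{k-1}\psi(c_k,c_{k+1})$, fix $R$ and take $K$ large.

On a circle where $F_k$ is not identically zero we have $E_k>K$, and the two smaller masses are
$O(R)$. The largest energy is $E_k-O(R^2)$, so the largest mass varies only by $O(R^2/\sqrt K)$.
Each arc, with its uniform measure, thus approaches a segment on which the two smaller masses have
constant sum. Hence $|Q_kF_k|\le\epsilon_KE_k$, with $\epsilon_K\to0$ as $K\to\infty$.

By Eq.~(\ref{E1}), $N^{-1}\sum_k\varphi(x_k)\av{F_k-Q_kF_k}=O(N^{-1/2})$. Using Eq.~(\ref{fact})
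and letting $K\to\infty$, we get $\av{\int\varphi\,\rho_x^{\otimes2}(\psi)\,d\sigma}=0$. As
$R\to\infty$, $\rho_x^{\otimes2}(\psi)$ tends boundedly to $(h_c-r)/3\ge0$. Therefore
\be\label{crit}
r=h_c\qquad\sigma\text{-almost everywhere.}
\ee

\section{Energy correlations and the sum rule}\label{a:sum}

The quantity $q_k=c_{k-1}c_k+c_kc_{k+1}+c_{k-1}c_{k+1}=(M_k^2-E_k)/2$ is conserved by move $k$. It
satisfies $q_k\le E_k$ and $U_k\le q_k^2\le3U_k$, hence also $Q_kU_k\le q_k^2\le3Q_kU_k$.

Let $\gamma(y,z)=\gamma_0(y,z)+\gamma_1(y,z)|y-z|$, with $\gamma_0,\gamma_1$ smooth and symmetric,
and put $\hat\gamma(x)=\gamma(x,x)$. If $\gamma$ vanishes near the boundary of the unit square,
then
\begin{align}\label{quad}
L\sum_{i,j}\gamma(x_i,x_j)e_ie_j={}&\frac8{3N}\sum_k\gamma_1(x_k,x_k)Q_kU_k
+\frac2{N^2}\sum_{i\ne j}\nabla^2\gamma(x_i,x_j)e_ie_j\nonumber\\
&+\frac2{N^2}\sum_i\hat\gamma''(x_i)e_i^2+O\Big(\frac1{N^2}\sum_kq_k^2+\frac{H^2}{N^3}\Big).
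\end{align}
To see this, note that for $i\in T_k$
\[
Q_k(e_ie_j)=
\begin{cases}
E_ke_j/3,&j\notin T_k,\\
Q_kU_k/3,&j\in T_k,\ j\ne i,\\
(E_k^2-2Q_kU_k)/3,&j=i.
\end{cases}
\]
For $|i-j|\ge3$, the coefficient of $e_ie_j$ is the sum of $\mathcal A$ applied to each variable
of $\gamma$. The coefficient of $e_i^2$ is $\mathcal A\hat\gamma$. Taylor expansion gives the
second and third sums.

The remaining terms, $e_ie_{i+1}$, $e_ie_{i+2}$ and $Q_kU_k$, are bounded by the $q_k^2$. Up to
$O(N^{-2})$, their coefficients are those of a kernel $k_0+k_1(i+j)+\gamma_1|i-j|/N$ with constant
$k_0,k_1,\gamma_1$. The affine part gives zero, since in the bulk $H$ is conserved and
$\sum_iie_i$ has no drift. For the kernel $|i-j|$, triplets containing only one of the two sites
contribute $4\sum_i(e_ie_{i+1}+e_ie_{i+2})$. Triplets containing both contribute
$\frac83\sum_kQ_kU_k$ minus the same amount. This proves Eq.~(\ref{quad}).

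We next control the ends. Fix $n$, and let $G$ be either $1$ or $N^{-1}\sum_{j>n}f_je_j$ with
bounded $f_j$. We claim that
\be\label{ends}
\av{(e_n-h_L)G}\to0,\qquad\av{e_n^2}=o(N),
\ee
and likewise at the right end. Take $K=N^{1/4}$. Carrying $V_n$ to site $1$ with Eq.~(\ref{E2})
and then using Eq.~(\ref{E1}) gives $\av{(V_n-h_L)G}=O(KN^{-1/2}+K^{-1})$. With $G=1$ and
Eq.~(\ref{mean}), this yields $\av{W_n}=O(N^{-1/4})$. Then Eq.~(\ref{mom}) gives
\[
N^{-1}\av{W_nH}\le N^{1/8}\av{W_n}+N^{-1}\av{H^2\one(H>N^{9/8})}\to0 .
\]
Both claims follow, the second because $e_n^2\le Ke_n+W_nH$.

Now take $\gamma=\min(y,z)-yz$. Here $\gamma_1=-1/2$, $\hat\gamma''=-2$, and $\nabla^2\gamma=0$
off the diagonal. Near the ends this kernel is linear in the outer variable, so by
Eq.~(\ref{lin}) the right side of Eq.~(\ref{quad}) acquires the terms
\[
\frac2N\sum_j\left[(e_2+h_L)(1-x_j)+(e_{N-1}+e_N)x_j\right]e_j .
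\]
There are also finitely many terms of degree at most two in the energies of sites near the ends,
with coefficients $O(1/N)$. By Eq.~(\ref{ends}) these have vanishing mean, and the mean of the
displayed sum tends to $4\int h^2$. Stationarity gives
\[
\frac{4+O(1/N)}{3N}\sum_k\av{Q_kU_k}+\frac4{N^2}\sum_n\av{e_n^2}=4\int_0^1h^2dx+o(1).
\]
This proves Eq.~(\ref{sumrule}), together with the bound
\be\label{apriori}
\sum_k\av{q_k^2}\le CN .
\ee

\section{Concentration on single sites}\label{a:atoms}

\subsection{Large neighbors are rare}

Let $S_k=W_{k-1}W_k+W_kW_{k+1}+W_{k-1}W_{k+1}$. For the cutoff weight~(\ref{chi}) and
$K=1/\delta$, we show that
\be\label{rare}
\limsup_N\frac1N\sum_k\av{\chi_kQ_kS_k}\le C\eta,
\ee
with $C$ independent of $\eta$ and $\delta$.

Consider a triplet with masses ordered as $c_1\ge c_2\ge c_3$. The conserved ratio $t=q/M$ obeys
$c_2/2\le t\le2c_2$. \emph{After a move, the smallest mass is at least $t/8$ with probability at
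least $1/2$.} Indeed, on the ordered sector of the circle $c_3=M/3+R\cos(\vartheta+2\pi/3)$ for
some $R\ge0$, with $\vartheta$ uniform in an interval $[0,\vartheta_0]\subset[0,\pi/3]$. At
$\vartheta=0$ we have $c_3=c_2\ge t/2$. The rate of decrease of $c_3$ is $R\sin(\pi/3-\vartheta)$.
It is nonnegative and concave, so at least a quarter of its integral lies in
$[\vartheta_0/2,\vartheta_0]$. Since $c_3(\vartheta_0)\ge0$, we get $c_3\ge c_3(0)/4$ for
$\vartheta\le\vartheta_0/2$.

Define $F_k=e_{k-1}e_k\one(K/256\le e_k\le e_{k+1})$. If $S_k\ne0$ somewhere on the circle, then
$t\ge\sqrt K/2$. With probability at least $1/12$ the new masses are all at least $t/8$ and come in
the order largest, smallest, middle. In that case $F_k\ge(M/3)^2(t/8)^2=q_k^2/576$. As
$S_k\le q_k^2$, we obtain $Q_kS_k\le CQ_kF_k$.

Where $\chi_k\ne0$ we have $F_k^2\le q_k^4\le(\eta N)^2q_k^2$. Equations~(\ref{E1})
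and~(\ref{apriori}) then give
\be\label{stepA}
\frac1N\sum_k\av{\chi_kQ_kF_k}\le\sum_k\av{B_kI_{k,k+1}}+C\eta,
\ee
where $B_k=N^{-1}\chi_ke_{k-1}e_k\one(e_k\ge K/256)$ and $I_{kj}=\one(e_j\ge e_k)$.

We now move the third site away. With $l=\lfloor\delta N/2\rfloor$,
\[
\sum_kB_kI_{k,k+1}=\sum_k\frac{B_k}l\sum_{j=k+1}^{k+l}I_{kj}+\sum_jA_j,\qquad
A_j=\sum_{j-l<k<j}B_k\Big(1-\frac{j-k}l\Big)(I_{kj}-I_{k,j+1}).
\]
If $B_k\ne0$, at most $256\eta N/K$ of the $l$ sites following $k$ have $e_j\ge e_k$. Since
$\sum_k\av{B_k}\le C$, the first sum on the right has mean at most $C\eta/(\delta K)=C\eta$.

The function $A_j$ is odd under the exchange at $j$, and only terms with $e_k\le e_j+e_{j+1}$
contribute to it. The Cauchy--Schwarz inequality gives
\[
A_j^2\le\frac1{N^2}\Big[\sum_{j-l<k<j}\chi_ke_{k-1}\Big]
\Big[\sum_{j-l<k<j}\chi_ke_{k-1}e_k(e_j+e_{j+1})\Big].
\]
Because of the cutoff, the first bracket is at most $\eta N$. For the same reason, at fixed $k$ the
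sum of $e_j+e_{j+1}$ over $j$ is at most $2\eta N$. So $\sum_jA_j^2\le2\eta^2\sum_kU_k$.
Equations~(\ref{E2}) and~(\ref{apriori}) give $|\sum_j\av{A_j}|\le C\eta$, which completes the
proof of Eq.~(\ref{rare}).

\subsection{From neighbors to distant pairs}

Let $g=|\cdot|-\theta_\ep*|\cdot|$, with $\ep<\delta/2$. This function is supported in
$[-\ep,\ep]$, it obeys $|g|\le\ep$, and $g''=-2\theta_\ep$ away from zero. We apply stationarity to
$\sum_{i,j}\gamma(x_i,x_j)e_ie_j$ with $\gamma(y,z)=\chi(\frac{y+z}2)g(y-z)$, and write
$\chi_{ij}=\chi(\frac{x_i+x_j}2)$.

In a nonzero term no move changes both $\chi_{ij}$ and $e_ie_j$. Hence
$L(\chi_{ij}e_ie_j)=\chi_{ij}L(e_ie_j)+e_ie_jL\chi_{ij}$. At fixed $\eta$ and $\delta$, Taylor
expansion gives $|L\chi_{ij}|\le CN^{-2}(1+H/N)^2$, so the second part contributes $O(\ep)$. The
first part is given by Eq.~(\ref{quad}). The derivatives of $\chi$ are bounded by powers of
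$1+H/N$, so the remainder there has vanishing mean, by Eqs.~(\ref{mom}) and~(\ref{apriori}). Using
$\nabla^2\gamma=-4\chi\theta_\ep+\chi''g/2$ and $\hat\gamma''=\chi''g(0)$, we find
\be\label{tanaka}
\frac1{3N}\sum_k\av{\chi_kQ_kU_k}
=\frac1{N^2}\sum_{i\ne j}\av{\chi_{ij}\theta_\ep(x_i-x_j)e_ie_j}+O(\ep)+o(1),
\ee
where $o(1)$ refers to $N\to\infty$ at fixed $\ep$. This also holds for $\chi=\varphi$.

On both sides write $e_ie_j=W_iW_j+(V_iV_j+W_iV_j+V_iW_j)$. The terms in parentheses have the same
limit on the two sides, namely
\be\label{Gamma}
\Gamma_K=\av{\int\chi\,r_K^2\,dx+2\int\chi\,r_K\,d\Pi^K}.
\ee
On the left, Eq.~(\ref{E1}) removes $Q_k$ at a cost $O(KN^{-1/2})$, and Eq.~(\ref{fact}) applies.
On the right, we let $N\to\infty$ and then $\ep\to0$, and use the continuity of $r_K$.

First take $\chi=\varphi$ and drop the nonnegative terms $W_iW_j$ on the left. Letting
$K\to\infty$ and $\varphi\uparrow1$, and using Eq.~(\ref{crit}), we obtain the bound needed for
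Theorem~\ref{t3}:
\be\label{Ulow}
\liminf_N\frac1{3N}\sum_k\av{Q_kU_k}\ge\av{\int r^2dx+2\int h_c\,d\sigma}.
\ee

Next take the cutoff weight and $K=1/\delta$, and let $\sigma_0\le\Pi^K$ be the nonatomic part of
$\sigma$. Cancelling $\Gamma_K$ in Eq.~(\ref{tanaka}), and using Eq.~(\ref{rare}) and Fatou's
lemma, gives
\[
\limsup_{\ep\to0}\av{\iint\chi\big(\tfrac{y+z}2\big)\theta_\ep(y-z)\,\sigma_0(dy)\sigma_0(dz)}
\le C\eta .
\]
Divide $[0,1]$ into $\lceil2/\ep\rceil$ equal intervals $I$. On $I\times I$ we have
$\theta_\ep\ge1/(C\ep)$. By Cauchy--Schwarz the double integral is at least
$C^{-1}[\sum_I\sigma_0(I)\inf_I\chi]^2$. Hence $\av{\sigma_0(\chi)^2}\le C\eta$. As $\delta\to0$,
$\chi(x)\to\varphi(x)$ at every $x$ that is not an atom of $\Pi$, so
$\av{\sigma_0(\varphi)^2}\le C\eta$. Since $\eta$ and $\varphi$ are arbitrary, $\sigma_0=0$.
With Eq.~(\ref{crit}) this proves Theorem~\ref{t1}(ii).

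Finally, Eq.~(\ref{tanaka}) with $\chi=\varphi$ and Eq.~(\ref{apriori}) give
\[
\limsup_N\frac1{N^2}\sum_{0<|x_i-x_j|\le\ep/2}\varphi\big(\tfrac{x_i+x_j}2\big)\av{e_ie_j}\le C\ep .
\]
Small neighborhoods of the ends are negligible, since $\Pi$ has no atom there. So the weight that
$\Pi\otimes\Pi$ gives to the diagonal comes only from the terms $i=j$. This means that
$N^{-2}\sum_ne_n^2\delta_{x_n}\to\sum_\alpha m_\alpha^2\delta_{y_\alpha}$ in probability. In a
small interval around $y_\alpha$, the sum of the $e_n/N$ is thus close to $m_\alpha$ and the sum of
their squares is close to $m_\alpha^2$. The largest term lies between the ratio of the second sum
to the first and the first sum, so it is close to $m_\alpha$. This proves Theorem~\ref{t1}(iii).

\section{Stationarity and the comparison principle}\label{a:core}

\subsection{Proof of Eq.~(\ref{ito})}

Equation~(\ref{lin}) gives $N^2L\Pi_N(f)=2\Pi_N(f'')+O(H/N^2)$. Let $D_k=e_{k+1}-e_{k-1}$. In move
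$k$, the jump of $\Pi_N(f)$ is $N^{-2}f'(x_k)$ times the jump of $D_k$, up to $O(E_k/N^3)$. Since
$Q_kD_k=0$, the mean square jump of $D_k$ is
\[
D_k^2+Q_k(D_k^2)=e_{k-1}^2+e_{k+1}^2+\frac23\sum_{i\in T_k}e_i^2+O(q_k^2).
\]
In the sum over $k$ each $e_i^2$ has total weight $4$, and the $q_k^2$ are negligible by
Eq.~(\ref{apriori}). We expand $\av{N^2L\Phi(\Pi_N(f))}=0$ to second order, with remainder
$O(\av{H^3}/N^4)$. Theorem~\ref{t1}(iii) then gives Eq.~(\ref{ito}).

\subsection{Proof of Eq.~(\ref{comp})}

Lowering $\ell$ slightly, we may assume $\ell\le h_c-\kappa$ with $\kappa>0$. Let $\Phi$ be smooth
and convex with bounded derivatives, zero on $(-\infty,0]$ and positive elsewhere. The function
$x\mapsto\av{\Phi(\ell(x)-r(x))}$ is continuous, nonnegative and zero at both ends. We show that it
is convex. It then vanishes identically, which is the claim.

Let $\omega\ge0$ be smooth with compact support in $(0,1)$, and take $\varphi=1$ near its support.
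Define
\[
f_x(y)=\frac{\ep\,\varphi(y)}{\pi[(x-y)^2+\ep^2]},\qquad p_\ep(x)=\Pi(f_x).
\]
As $\ep\to0$, this Poisson integral tends to $r(x)$ for almost every $x\in{\rm supp}\,\omega$.
Uniformly for such $x$,
\be\label{poisson}
\partial_y^2f_x=\partial_x^2f_x+O(\ep),\qquad
|\partial_yf_x|\le\frac{4f_x}{|x-y|+\ep}+O(\ep).
\ee
Apply Eq.~(\ref{ito}) to $\Phi(\ell(x)-\Pi(f_x))$ and integrate against $\omega$. Convexity of
$\Phi$ gives $[\Phi(\ell-p_\ep)]''\ge-\Phi'(\ell-p_\ep)\,p_\ep''$, so
\be\label{conv}
\int\omega''\av{\Phi(\ell-p_\ep)}dx\ge-\av{\mathcal R_\ep}-O(\ep),\qquad
\mathcal R_\ep=\int\omega\,\Phi''(\ell-p_\ep)\sum_\alpha m_\alpha^2f_x'(y_\alpha)^2\,dx .
\ee
It remains to prove that $\av{\mathcal R_\ep}\to0$.

Put $v(x)=[1+a(x)]^{-1}-\rho_x(\exp(-c))$. By Eq.~(\ref{gibbs}), $0\le v\le1$, and $v=0$ exactly
where $r=h_c$. The closed set $Z=\{v=0\}$ therefore contains all the atoms. If $Z$ is empty then
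$\mathcal R_\ep=0$. Otherwise let $\zeta(x)$ be the distance from $x$ to $Z$.

The Gibbs laws with mean between $a_L$ and $a_R$ form a weakly compact set, on which the first two
moments are continuous. Hence $h_c-r\le\kappa/4+Cv$, with a nonrandom $C$. The integrand of
$\mathcal R_\ep$ vanishes outside
$\mathcal B_\ep=\{x\in{\rm supp}\,\omega:\ p_\ep(x)<h_c(x)-\kappa\}$. Since
$p_\ep(x)\ge\int f_x\,r\,dy$, on this set $\int f_x\,v\,dy\ge\kappa/(2C)$ for small $\ep$. Cutting
off the tails of $f_x$ and using Cauchy--Schwarz, we find nonrandom $R\ge1$ and $\kappa'>0$ such that
\be\label{bad}
\int_{|y-x|\le R\ep}v(y)^2dy\ge\kappa'\ep\qquad\text{for all }x\in\mathcal B_\ep .
\ee
In each realization $v$ is uniformly continuous, so $\mathcal B_\ep$ stays at a positive distance
from $Z$ as $\ep\to0$. There $f_x'(y_\alpha)=O(\ep)$ uniformly in $\alpha$. Thus
$\mathcal R_\ep\to0$ almost surely.

To dominate $\mathcal R_\ep$, note that on $\mathcal B_\ep$ we have
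$\sum_\alpha m_\alpha f_x(y_\alpha)\le p_\ep(x)\le\max h_c$. Also $\zeta(y)\le R[\zeta(x)+\ep]$
when $|y-x|\le R\ep$. Equations~(\ref{poisson}) and~(\ref{bad}) give
\[
\mathcal R_\ep-C\ep^2\Pi(1)^2\le C\int_{\mathcal B_\ep}\frac{dx}{[\zeta(x)+\ep]^2}
\le C\int_{[0,1]\setminus Z}\frac{v^2}{\zeta^2}\,dy\le C\int_0^1v'^2\,dy .
\]
The last step is Hardy's inequality, $\int_0^lv^2y^{-2}dy\le4\int_0^lv'^2dy$ for $v(0)=0$, applied
on each gap of $Z$. By Eq.~(\ref{H1}) the bound has finite mean. Dominated convergence gives
$\av{\mathcal R_\ep}\to0$, and Eq.~(\ref{conv}) becomes
$\int\omega''\av{\Phi(\ell-r)}dx\ge0$. This is the required convexity.

\end{document}
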